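# Upsilon and secondary Upsilon invariants of knots with vanishing epsilon

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim and Livingston gave formal complexes with ε = 0 and Υ ≡ 0 whose independence is detected by their secondary invariant Υ². We prove the corresponding statement for topologically slice knots, at every rational parameter. We also construct knots with ε = 0 and Υ ≢ 0, as Ozsváth, Stipsicz and Szabó expected, and we determine all functions Υ that occur in each ε-equivalence class.

## 1. Introduction

### Previous results

Hom [Ho2] found a knot with Υ ≡ 0 and ε ≠ 0, and Wang [Wa] found infinitely many independent ones. Kim and Livingston [KL] introduced Υ² and showed that it detects Hom's knot. Allen [Al] gave further examples, and Xu [Xu] gave an infinite family of knots with Υ ≡ 0 whose independence is detected by Υ².

For ε = 0, the known examples were algebraic.

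* Kim and Livingston [KL, §6] constructed formal complexes K_n with ε = 0 and Υ ≡ 0 such that a₁K₁ + ⋯ + a_N K_N has Υ²₁(1) = −2N whenever a_N > 0. They left open whether these come from knots.
* Ozsváth, Stipsicz and Szabó [OSS, §9] constructed a formal complex with ε = 0 and Υ ≢ 0, and wrote that they expect such knots to exist. Wang [Wa] records this as open.

I know of no earlier knot with ε = 0 whose Floer complex is not stably trivial. The 2026 survey [Ha] describes the full stable class only as "potentially stronger" than its reduction modulo U.

### New results

**Theorem A.** For every rational t ∈ (0,2) there are topologically slice knots B₁, B₂, … with ε = 0 and Υ ≡ 0 such that, for B = a₁B₁ # ⋯ # a_N B_N with a_N > 0,

$$\Upsilon^2_{B,t}(t)\le -2N .$$

In particular, these knots are linearly independent modulo stable equivalence. If t ≠ 1, they can also be chosen trivial modulo U^M (see §2) for any prescribed M.

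Let 𝒰 be the group of continuous piecewise linear functions f on [0,2] such that f(0) = 0, f(2−t) = f(t), and every linear piece has the form 2a + bt with a, b ∈ ℤ. Every Υ_K lies in 𝒰 and satisfies Υ′_K(0) = −τ(K) [OSS]. There are no other constraints, even within an ε-equivalence class.

**Theorem B.** Let K be a knot and let f ∈ 𝒰 satisfy f′(0) = −τ(K). Then there is a knot K′, topologically concordant to K, with ε(K′ # −K) = 0 and Υ_{K′} = f.

Consequently the image of Υ is exactly 𝒰. Moreover, the smooth concordance group has a ℤ^∞ direct summand consisting of topologically slice knots with ε = 0, on which Υ is injective.

Our simplest example is the satellite P₃(T_{2,11} # −T_{3,7}, 1), with P₃ defined in §4. It has ε = 0 and Υ(t) = −max(0, 3t−2) on [0,1].

Both theorems follow from realizing an explicit two-parameter family of complexes by knots (Theorem 3.2). The main outside input is the satellite formula of Chen, Zemke and Zhou [CZZ1]. I do not claim that the particular complexes K_n of [KL] are realized.

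## 2. Conventions

Let 𝔽 = ℤ/2, R = 𝔽[W,Z], U = WZ and 𝔪 = (W,Z). Put 𝔪^j = R for j ≤ 0. Complexes are bigraded, with W, Z, ∂ of bidegrees (−2,0), (0,−2), (−1,−1). The Alexander grading A is half the difference of the two gradings. We write CFK(K) for the full knot Floer complex over R. Connected sum corresponds to tensor product, and −K to the dual.

A *local map* is a bigraded chain map that becomes a quasi-isomorphism after inverting U. Write C ∼ C′ if there are local maps in both directions. For knots this is stable equivalence, also called ν⁺-equivalence [Ho3, KP].

We freely replace complexes by quasi-isomorphic ones that need not be free. This is harmless: R has finite global dimension, so maps out of free complexes lift through quasi-isomorphisms up to homotopy.

Call K *trivial modulo U^m* if there are bigraded chain maps in both directions between CFK(K)/U^m and R/U^m that are quasi-isomorphisms after inverting Z. This property is preserved by ∼, sums and mirrors. For m = 1 it is equivalent to ε(K) = 0 [Ho1, DHST].

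### Staircases

Let I be a monomial ideal with minimal generators g₀, …, g_n, ordered by W-exponent. Its free resolution St(I) has *vertices* [g_i] and *edges* [e_i], where e_i = lcm(g_{i−1}, g_i) and

$$\partial[e_i]=(e_i/g_{i-1})[g_{i-1}]+(e_i/g_i)[g_i].$$

An L-space knot of genus g has complex St(I), determined as follows [OS]. Write Δ(x)/(1−x) = Σ_{i∈Γ} x^i. Start at Z^g. For i = 0, …, 2g−1, multiply by W if i ∈ Γ and by Z^{−1} otherwise. The endpoints and corners of this path are, in order, g₀, e₁, g₁, …, g_n.

### Cables

We use two facts about a cabling operation P.

**(C1)** V₀(P(K₂) # −P(K₁)) = V₀(K₂ # −K₁) [KP, proof of Theorem B]. In particular, P preserves ∼.

**(C2)** P preserves ε-equivalence [Ho1].

By duality, V₀(K₂ # −K₁) ≤ j means that there is a chain map CFK(K₁) → CFK(K₂) of bidegree (−2j,−2j) that is a quasi-isomorphism after inverting U.

### Upsilon and its secondary invariant

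For a free complex C with a homogeneous basis, let C_d^∞ be the part of C[U^{−1}] in bidegree (d,d). A *generating cycle* is a homologically nontrivial cycle in C₀^∞. For a basis element x, define the *weight*

$$\omega_t(W^aZ^bx)=(2-t)a+tb .$$

The weight of a chain is the minimum weight of its terms. This is −2 times the filtration level used in [KL], and R-linear maps do not decrease it. Thus Υ_C(t) is the maximum weight of a generating cycle.

Let 𝒵⁻ and 𝒵⁺ be the sets of generating cycles attaining this maximum on [t−δ,t] and on [t,t+δ] respectively, for small δ. Define ρ_t(C) to be the least r ≥ 0 for which there exist ζ^± ∈ 𝒵^± and c ∈ C₁^∞ with

$$\partial c=\zeta^-+\zeta^+,\qquad \omega_t(c)\ge \Upsilon_C(t)-r .$$

By the definition in [KL, §4],

$$\rho_t(C)=\max\{0,\,-\Upsilon^2_{C,t}(t)\}.$$

This number is finite and invariant under ∼. For knots, ρ_t = ρ_{2−t}. The subadditivity theorem [KL, §5] says

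$$\rho_t(K\# K')\le\max\{\rho_t(K),\rho_t(K')\}. \tag{1}$$

As in [KL, §6], applying (1) to (K # K′) # −K′ gives

$$\rho_t(K)>\rho_t(-K')\ \Longrightarrow\ \rho_t(K\# K')\ge\rho_t(K). \tag{2}$$

## 3. The model complexes

Let T be a complex annihilated by a power of 𝔪, and let ξ ∈ T be a cycle of bidegree (0,0). Define

$$\operatorname{Fib}(T,\xi)=R\theta\oplus T,\qquad \partial\theta=\xi,$$

where θ has bidegree (0,0) and the gradings of T are lowered by one.

A bigraded chain map T → T′ carrying [ξ] to [ξ′] induces a local map Fib(T,ξ) → Fib(T′,ξ′). If [ξ] = 0, then Fib(T,ξ) ∼ R.

For integers k > 2m ≥ 2, put

$$T_{k,m}=(R/\mathfrak m^k)\,q\oplus(R/\mathfrak m^{k-1})\,q',\qquad \partial q'=U^{m+1}q,$$

$$\mathcal Y_{k,m}=\operatorname{Fib}(T_{k,m},U^mq).$$

Write φ_{k,m}(t) = max(0, kt−2m) for t ∈ [0,1].

**Proposition 3.1.** The complex 𝒴 = 𝒴_{k,m} has the following properties.

1. It is trivial modulo U^m.
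2. On [0,1], Υ_𝒴 = φ_{k,m+1} − φ_{k,m}.
3. For 0 < t < 1, ρ_t(𝒴) equals (k−1)t if t = 2(m+1)/k, and equals 0 otherwise. Also ρ₁(𝒴) ≤ 1.
4. For 0 < t ≤ 1 with t ≠ 2m/k, the dual complex has ρ_t = 0.

*Proof.* Resolving the two cyclic modules gives a free model with ∂θ = U^m q, ∂q′ = U^{m+1}q, and

$$\begin{aligned}
\partial x_i&=W^iZ^{k-i}q &&(0\le i\le k),\\
\partial y_i&=Wx_{i-1}+Zx_i &&(1\le i\le k),\\
\partial x'_i&=W^iZ^{k-1-i}q'+U^mWx_i &&(0\le i<k),\\
\partial y'_i&=Wx'_{i-1}+Zx'_i+U^mWy_i &&(1\le i<k).
\end{aligned}$$

Modulo U^m, the generator θ splits off. This proves part 1.

Now rescale the generators by Laurent monomials, keeping their names, so that

$$\partial\theta=\partial q'=\partial x_i=q,\quad \partial y_i=x_{i-1}+x_i,\quad \partial x_i'=q'+x_i,\quad \partial y_i'=x'_{i-1}+x_i'+y_i .$$

Then 𝒴₀^∞ has basis θ, q′, x_i, Uy′_i, and 𝒴₁^∞ has basis y_i, x′_i, U^{−1}q. The relevant weights are

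$$\omega_t(\theta)=0,\qquad \omega_t(q')=-2,\qquad \omega_t(x_i)=2m-kt-2i(1-t),$$

$$\omega_t(x_i')=-2-(k-1)t-2i(1-t),\qquad \omega_1(y_i)=2m-k-1 .$$

No cycle involves Uy′_i. So the generating cycles are exactly the sums of θ and an odd number of the elements q′, x₀, …, x_k. Hence Υ = min(0,β), where

$$\beta(t)=\max\{-2,\ 2m-kt,\ 2m-k(2-t)\}.$$

This proves part 2.

Put t₀ = 2(m+1)/k. Within [0,1], the cycle θ + x₀ is optimal for t ≤ t₀, and θ + q′ is optimal for t ≥ t₀. Thus ρ_t = 0 for t ∈ (0,1) with t ≠ t₀.

Suppose t₀ < 1. At t₀ we have 𝒵⁻ = {θ + x₀} and 𝒵⁺ = {θ + q′}. Every chain with boundary x₀ + q′ contains some x′_i, and x′₀ is such a chain. Since Υ(t₀) = −2, we get ρ_{t₀} = (k−1)t₀.

At t = 1 there are two cases. If t₀ < 1, then θ + q′ is optimal on both sides. Otherwise θ + x₀ ∈ 𝒵⁻ and θ + x_k ∈ 𝒵⁺, and their sum is the boundary of Σy_i, which has weight Υ(1) − 1. This proves part 3.

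In the dual complex, dual basis elements have the opposite weights. The functionals θ\* and q′\* + Σx_i\* are generating cycles, of weights 0 and −β. The dual has Υ = max(0,−β). So one of these two cycles is optimal on a neighborhood of t whenever β(t) ≠ 0. This proves part 4. ∎

The next two sections prove the following.

**Theorem 3.2.** For all k > 2m ≥ 2 there is a topologically slice knot Y_{k,m} with CFK(Y_{k,m}) ∼ 𝒴_{k,m}.

## 4. The satellite formula

### The patterns

Let L_k = μ ∪ P_k be the two-bridge link b(4k²+4k, −2k−1), and let L₀ be the unlink. Thus L₁ is the Whitehead link. Each L_k is an L-space link with unknotted components and linking number zero [YL, Theorem 3.8]. Its Alexander polynomial (see [YL] and [BL, §4]) is

$$\pm\sum_{|i+1/2|+|j+1/2|\le k}(-1)^{i+j}x^{i+1/2}y^{j+1/2}.$$

By the Gorsky–Némethi formula [GN], the difference between the H-functions of L_k and L₀ is the finitely supported nonnegative function whose mixed second differences are these coefficients. That function is

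$$\max\{0,\lceil (k-|r|-|s|)/2\rceil\}.$$

Therefore the link Floer homology of L_k in μ-Alexander grading −r, as a module over the ring R of the component P_k, is the ideal

$$I_r=\mathfrak m^{\,k-|r|}.$$

The two variables of μ act by inclusion when they increase |r|, and by U when they decrease |r|.

Regard P_k as a pattern in the complement of μ. Let P_k(K,1) be the satellite with companion K and framing +1.

### The formula

To keep the variables apart, write the companion's complex C = CFK(K) over 𝔽[w,z], with wz = U. Let A_s ⊂ C be the 𝔽[U]-subcomplex in Alexander grading s. Choose graded homotopy equivalences

$$v:C/(z-1)\to\mathbb F[U],\qquad h:C/(w-1)\to\mathbb F[U],$$

and use the same letters for the induced maps on each A_s. Tensor products with R below are over 𝔽[U].

**Satellite formula** (Chen–Zemke–Zhou [CZZ1], building on [MO, Ze]). For k ≥ 0, CFK(P_k(K,1)) is quasi-isomorphic to

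$$\mathbb X_k=\prod_{(s,r)\in\mathbb Z^2}\big(E_{s,r}\oplus F_{s,r}\oplus J_{s,r}\oplus M_{s,r}\big).$$

The summands have grading shifts making the differential homogeneous, and the product is taken in each bidegree. Here F_{s,r} = R⊗A_s, J_{s,r} = I_r, M_{s,r} = R, and

$$E_{s,r}=\begin{cases}I_r\cdot A_s+I_{r+1}\cdot wA_{s+1}\ \subset R\otimes A_s,& r\ge0,\\ I_{r+1}\cdot A_{s+1}+I_r\cdot zA_s\ \subset R\otimes A_{s+1},& r<0.\end{cases}$$

Besides the internal differentials, there are the following components.

| component | r ≥ 0 | r < 0 |
|---|---|---|
| E_{s,r} → J_{s,r} | v | v |
| E_{s,r} → J_{s+1,r+1} | h | h |
| E_{s,r} → F_{s,r} | 1 | U^{−r−1}w |
| E_{s,r} → F_{s+1,r} | U^r z | 1 |
| J_{s,r} → M_{s,r} | 1 | U^{−r} |
| J_{s,r} → M_{s+1,r} | U^r | 1 |

All remaining components go from E or F to M, and we will not need their values. The inclusions I_r ⊂ R make 𝕏_k a subcomplex of 𝕏₀.

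*Translation from [CZZ1].* There the formula is the box tensor product 𝒳₁(K) ⊠ ℋ ⊠ 𝒳(L_k). The first factor consists of C, v and h.

The third factor is built from the staircases St(I_r), and its higher actions take values in the span of the edges. So the augmentations St(I_r) → I_r form a bimodule map to its homology. This map induces a quasi-isomorphism on each of the four kinds of summand (filter by Maslov grading minus staircase degree), hence on the total complex. We have made this replacement. The inclusions I_r ⊂ R then form a bimodule map as well. This comparison with the unlink is also used in [CZZ2].

The Hopf link factor ℋ contributes to E the module with generators b₊, b₋ and relations wb₊ = w′b₋ and zb₋ = z′b₊, where w′, z′ are the variables of μ. The length-one maps are induced by inverting one of the four variables. For r ≥ 0, w′ is the inclusion I_r ⊂ I_{r+1}, and we eliminate b₋. For r < 0, z′ is an inclusion, and we eliminate b₊. This gives the displayed modules and maps. For E and J, our index (s,r) is the index (s+½, −r−½) of [CZZ1].

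### Reduction to a torsion complex

Let T = 𝕏₀/𝕏_k. It is annihilated by 𝔪^k. Its summands are the quotients Ē_{s,r} of the E-terms and the modules Q_{s,r} = R/I_r, joined by v and h. Let ξ ∈ T have component 1 in every Q_{s,0} and no other components.

**Lemma 4.1.** CFK(P_k(K,1)) is quasi-isomorphic to Fib(T,ξ).

*Proof.* In 𝕏₀, the J- and M-terms form a subcomplex. The quotient is the cone of E → F.

For fixed r, the map E → F has the form 1 + S, where S shifts s by one and multiplies by U^r z or U^{−r−1}w. The Alexander gradings of a basis of C are bounded. So in any fixed target summand, the image of S^j is divisible by a power of U that tends to infinity with j. Hence ΣS^j is a finite sum in each target summand and bidegree, and it inverts 1 + S. The quotient is therefore acyclic.

The same argument shows that J → M is invertible for r ≠ 0. For r = 0, this map is 1 + shift on ∏_s R. It is surjective, and its kernel is freely generated by the constant sequence ξ̃ = (1)_s. Thus Rξ̃ → 𝕏₀ is a quasi-isomorphism.

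Since 𝕏_k is the kernel of the surjection 𝕏₀ → T, and ξ̃ maps to ξ, the lemma follows. The absolute bigradings agree because they are normalized after inverting W or Z, and either localization kills T. ∎

## 5. Realizing the models

Suppose a ∈ C is homogeneous, has first grading zero, and satisfies ∂a ∈ wC. Call a *essential* if it represents the generator of H_*(C/(w, z−1)) ≅ 𝔽. Equivalently, v(a) = 1.

For m ≥ 1, say that K has *depth m* if:

* **(a)** A₁ contains an essential cycle;
* **(b)** some essential a ∈ A₀ satisfies ∂a ∈ U^m C;
* **(c)** no essential a ∈ A₀ satisfies ∂a ∈ wU^m C.

These are statements about the maps from H_*(C), H_*(C/U^m) and H_*(C/wU^m) to H_*(C/(w, z−1)). They are therefore invariant under ∼. By the symmetry of CFK, they also hold with w and z exchanged.

**Lemma 5.1.** For each m ≥ 1 there is a topologically slice knot of depth m.

*Proof.* In this proof, ideals are in 𝔽[w,z]. Put 𝔫 = (w,z), 𝔟 = (z³, wz, w³) and c = 3m−1.

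Let D be the positive untwisted Whitehead double of T_{2,3}. It is topologically slice by Freedman's theorem, and CFK(D) ∼ St(𝔫) by [HKL, Proposition 6.1].

The knot G = D_{2,3} # −T_{2,3} # D is also topologically slice. By (C1) it is locally equivalent to the (2,3)-cable of T_{2,3}. That cable is an L-space knot [He] with the Alexander polynomial of T_{3,4}. So CFK(G) ∼ St(𝔟). We take

$$K=(2c+1)D\ \#\ -cG .$$

For I = 𝔫 or 𝔟 we have St(I)^{⊗j} ∼ St(I^j). Multiplication gives a local map St(I)^{⊗j} → I^j. Conversely, St(I^j) is the subcomplex of St(I)^{⊗j} given by an edge path. For 𝔫, change the factors one at a time from z to w. For 𝔟, change them one at a time from z³ to wz, and then one at a time from wz to w³.

Thus CFK(K) ∼ Hom(St(𝔟^c), 𝔫^{2c+1}). This complex is torsion-free, and is free after inverting z, so it can be used to test (a)–(c). The first half of St(𝔟^c) has labels

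$$g_i=w^iz^{3c-2i}\quad(0\le i\le c),\qquad e_i=w^iz^{3c-2i+2}\quad(1\le i\le c).$$

The second half is symmetric. The monomial g_c has degree 2c, and every other vertex has larger degree.

The map [g_i] ↦ zg_i is an essential cycle in A₁. This proves (a).

An element of bidegree (0,0) has the form [g_i] ↦ λ_i g_i, with λ_i ∈ 𝔽 and λ_c = 0. Its boundary is [e_i] ↦ (λ_{i−1} + λ_i)e_i. When this boundary is divisible by w, the element is essential exactly when λ₀ = 1. In that case λ_{i−1} ≠ λ_i for some 1 ≤ i ≤ c.

We have e_m ∈ U^m𝔫^{2c+1}, since e_m is divisible by U^m and has degree 3c−m+2 = 2m+2c+1. Taking λ_i = 1 exactly for i < m proves (b).

For i ≤ c, the condition e_i ∈ wU^m𝔫^{2c+1} would require i ≥ m+1 by the w-exponent, and i ≤ m−1 by total degree. This proves (c). ∎

The same calculation shows that T_{2,12m−1} # −T_{3,9m−2} has depth m.

**Proposition 5.2.** If K has depth m and k > 2m, then CFK(P_k(K,1)) ∼ 𝒴_{k,m}. For the unknot O, CFK(P_k(O,1)) ∼ R.

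*Proof.* We simplify the pair (T,ξ) of Lemma 4.1.

**Step 1: reduction to three summands.** The differential of T preserves d = s − r. So T = ∏_d T_d, where each T_d is a finite zigzag.

By (a) and symmetry, there are cycles a_s ∈ A_s with v(a_s) = 1 for s ≥ 1, and with h(a_s) = 1 for s ≤ −1.

For s ≥ 1 and r ≥ 0, the submodule Ra_s ⊂ Ē_{s,r} is annihilated by I_r. So v maps it isomorphically onto Q_{s,r}. The other component of its differential lies in Q_{s+1,r+1}. Within a given T_d, these pairs (Ra_s, Q_{s,r}) therefore span a subcomplex. It is acyclic because its differential is triangular with invertible diagonal.

Likewise, for s ≤ −1 and r ≤ 0, the modules Ra_s ⊂ Ē_{s−1,r−1} and Q_{s,r} span an acyclic subcomplex.

If d ≠ 0, one of these subcomplexes contains Q_{d,0}. So the component of ξ in T_d is a boundary. For the unknot, the cycle a₀ also exists, and the same argument applies to d = 0. Then [ξ] = 0, which proves the second assertion.

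For K of depth m, divide T₀ by the two acyclic subcomplexes. This removes every Q_{r,r} with r ≠ 0. The quotient has the direct summand

$$T'=\operatorname{Cone}\big(\bar E_{0,0}\oplus\bar E_{-1,-1}\xrightarrow{\ v+h\ }(R/\mathfrak m^k)\,b\big),$$

and the image of ξ is b. Hence Fib(T,ξ) ∼ Fib(T′,b).

Let T₊ and T₋ be the subcomplexes of T′ given by the cones of v and of h. Their sum is T′, and their intersection is (R/𝔪^k)b.

**Step 2: pairs of 𝔽[U]-complexes.** For a free 𝔽[U]-complex N with a subcomplex N′ ⊃ UN, put

$$\Theta(N,N')=(R\otimes N)/(\mathfrak m^kN+\mathfrak m^{k-1}N').$$

This construction is functorial in the pair. We have T₊ = Θ(N,N′) for

$$N=\operatorname{Cone}(v:A_0\to\mathbb F[U]b),\qquad N'=\operatorname{Cone}(v:wA_1\to U\mathbb F[U]b).$$

We also have T_{k,m} = Θ(N_m,N′_m), where

$$N_m=\langle q,q'\rangle,\qquad \partial q'=U^{m+1}q,\qquad N_m'=\langle Uq,q'\rangle .$$

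**Step 3: a map from the model.** By (b), there are a, η ∈ N with ∂a = b + U^mη. Since N is torsion-free, η is a cycle. By (a), Ub = ∂a′ with a′ = wa₁ ∈ N′. Therefore

$$q\mapsto\eta,\qquad q'\mapsto a'+Ua$$

is a chain map of pairs (N_m,N′_m) → (N,N′). It carries [U^m q] to [b]. Applying Θ and including T₊ in T′ gives a local map 𝒴_{k,m} → Fib(T′,b).

**Step 4: a map to the model.** The quotient N/(∂N + U^mN′) is a graded module over 𝔽[U]/U^{m+1}. The class of b in it is annihilated by U.

This class is nonzero. Otherwise some homogeneous a ∈ A₀ would have v(a) = 1 and internal boundary in U^m wA₁, contrary to (c).

The ring 𝔽[U]/U^{m+1} is self-injective. So b ↦ U^m extends to a homogeneous homomorphism from this quotient to 𝔽[U]/U^{m+1}. Lift it to a homogeneous map λ: N → 𝔽[U]. Then

$$\lambda(b)=U^m,\qquad \lambda(\partial N)\subset(U^{m+1}),\qquad \lambda(N')\subset(U).$$

It follows that

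$$x\longmapsto \lambda(x)\,q+U^{-m-1}\lambda(\partial x)\,q'$$

is a chain map of pairs (N,N′) → (N_m,N′_m). It sends b to U^m q at the chain level. Applying Θ gives a map T₊ → T_{k,m}.

By symmetry there is also a map T₋ → T_{k,m} sending b to U^m q. The two maps agree on T₊ ∩ T₋, so they define a map on T′. This gives a local map Fib(T′,b) → 𝒴_{k,m}. ∎

*Proof of Theorem 3.2.* Let K be the knot of depth m from Lemma 5.1, and put

$$Y_{k,m}=P_k(K,1)\ \#\ -P_k(O,1).$$

Satellite operations preserve topological concordance, so Y_{k,m} is topologically slice. Proposition 5.2 gives its local equivalence class. ∎

## 6. Proof of Theorem B

Restrict the functions in 𝒰 to [0,1]. At a breakpoint in (0,1), the difference of the two adjacent linear pieces is an integer multiple of kt − 2m, where (k,m) is the unique coprime pair of positive integers for which 2m/k is that breakpoint. Hence 𝒰 is free abelian, with basis consisting of the function t and the functions φ_{k,m} for coprime k > 2m ≥ 2.

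Let X_{k,m} be the connected sum of the knots Y_{k,j} over m ≤ j < k/2. It is topologically slice and has ε = 0. By Proposition 3.1(2), its Upsilon function telescopes to −φ_{k,m}.

If f′(0) = −τ(K), then f − Υ_K is an integer combination of the φ_{k,m}. Adding the corresponding combination of the knots −X_{k,m} to K gives K′. Every integer is a value of τ, so Υ maps onto 𝒰.

Finally, Υ takes the knots X_{k,m} with coprime indices to part of a basis of 𝒰. They therefore freely generate a direct summand of the concordance group. ∎

## 7. Proof of Theorem A

### The case t ≠ 1

By symmetry, assume t < 1. Choose k and m with m ≥ max(1,M) and t = 2(m+1)/k. For r ≥ 2, define

$$B_{r-1}=\Big(\mathop{\#}_{j=rm}^{r(m+1)-1}Y_{rk,j}\Big)\ \#\ -rY_{k,m}.$$

This knot is topologically slice and trivial modulo U^m. On [0,1], its Upsilon function is

$$\varphi_{rk,r(m+1)}-\varphi_{rk,rm}-r(\varphi_{k,m+1}-\varphi_{k,m})=0 .$$

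For r ≥ 1 put G_r = Y_{rk,r(m+1)−1}, so that G₁ = Y_{k,m}. By Proposition 3.1,

$$\rho_t(G_r)=(rk-1)t,\qquad \rho_t(-G_r)=0 .$$

Every other Y_{rk,j} occurring above has ρ_t(±Y_{rk,j}) = 0.

Let B = a₁B₁ # ⋯ # a_N B_N with a_N > 0, and write B = G_{N+1} # B′. Among the summands of −B′, the knot G_{N+1} occurs only with negative sign. So (1) gives ρ_t(−B′) ≤ (Nk−1)t < ρ_t(G_{N+1}). By (1) and (2),

$$\rho_t(B)=\rho_t(G_{N+1})=2(N+1)(m+1)-t>2N .$$

This proves the theorem for t ≠ 1.

### The case t = 1

Fix ℓ ≥ 1 and put n = 2ℓ+1. For 0 ≤ j ≤ 3, the (n,6n+1)-cable of T_{2,2j+1} is an L-space knot [He]. Let St(𝔞_j) be its complex.

**Lemma 7.1.** The least degree d_j of a vertex of St(𝔞_j) is d₀ + j. The vertices of this degree have Alexander gradings n(j−2i), for 0 ≤ i ≤ j. Every edge adjacent to one of them has degree at least d_j + ℓ + 1.

*Proof.* The genus of the cable is nj + 6ℓn. Let S_j be the semigroup generated by 2 and 2j+1. By the cabling formula for Δ, the set Γ of §2 is described by

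$$un+i\in\Gamma\iff u-6i\in S_j\qquad(0\le i<n).$$

The semigroup S_j contains all integers ≥ 6. So the u-th block of n consecutive integers consists of c(u) elements of Γ followed by n − c(u) non-elements. Along this block, the degree rises by c(u) and then falls by n − c(u). Moreover:

* c(u) ≤ ℓ for u < 6ℓ;
* c(u) alternates ℓ+1, ℓ, …, ℓ+1, ℓ for 6ℓ ≤ u < 6ℓ+2j;
* c(u) ≥ ℓ+1 for u ≥ 6ℓ+2j.

Thus the minimum degree occurs exactly at the starts of the blocks u = 6ℓ+2i, for 0 ≤ i ≤ j. Each such point is preceded by a fall and followed by a rise of length at least ℓ+1. Every step lowers A by one, which gives the stated Alexander gradings.

Finally, S_j has j gaps, all less than 6. So the W-exponent at the start of block 6ℓ is ℓj less than it is for j = 0. The degree is twice the W-exponent plus A. Hence d_j = d₀ − 2ℓj + nj = d₀ + j. ∎

Let H be the (n,6n+1)-cable of Y_{3,1}.

**Lemma 7.2.** For every a ≥ 1, we have ρ₁(aH) ≥ ℓ+1.

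*Proof.* The differential of T_{3,1} vanishes, so 𝒴_{3,1} ∼ Fib(R/𝔪³,U). There are chain maps

$$\mathfrak m\longrightarrow\operatorname{Fib}(R/\mathfrak m^3,U)\longrightarrow\operatorname{Fib}(R/\mathfrak m^3,1)\simeq\mathfrak m^3 .$$

The first is the local map f ↦ fθ. The second sends θ to Uθ and is the identity on R/𝔪³, so it has bidegree (−2,−2).

The ideals 𝔪 and 𝔪³ correspond to T_{2,3} and T_{2,7}. By (C1), there are maps

$$\operatorname{St}(\mathfrak a_1)\longrightarrow \operatorname{CFK}(H)\xrightarrow{\ \psi\ }\operatorname{St}(\mathfrak a_3)$$

of bidegrees (0,0) and (−2,−2), both quasi-isomorphisms after inverting U. The first map and Lemma 7.1 give

$$\Upsilon_H(t)\ge-d_1+n|t-1|. \tag{3}$$

The map Ψ = (U^{−1}ψ)^{⊗a} takes generating cycles to generating cycles, and lowers weights by at most 2a.

The generators of St(𝔞₃)^{⊗a} are the cells of an a-dimensional grid, each labelled by a monomial g. After dividing each cell by its label, the differential is the cellular boundary, and the weight of the cell is −deg g − (t−1)A(g). Every vertex has degree at least ad₃. Every generating cycle contains an odd number of vertices.

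Take ζ^± ∈ 𝒵^± for aH at t = 1. By (3) and d₃ = d₁ + 2,

$$\omega_1(\Psi\zeta^\pm)\ge-ad_3,\qquad \omega_{1\pm\delta}(\Psi\zeta^\pm)>-ad_3 .$$

So all vertices in Ψζ^± have degree exactly ad₃. Those in Ψζ⁻ have A > 0, and those in Ψζ⁺ have A < 0. In particular, they do not cancel in the sum.

If ∂c = ζ⁻ + ζ⁺, then Ψc must therefore contain an edge adjacent to a vertex of degree ad₃. By Lemma 7.1, that edge has degree at least ad₃ + ℓ + 1. Using (3) again,

$$\omega_1(c)\le\omega_1(\Psi c)+2a\le-ad_1-(\ell+1)\le\Upsilon_{aH}(1)-(\ell+1).\qquad∎$$

We can now finish the proof. The knot H # −T_{n,6n+1} is topologically slice. By (C2) it has ε = 0, and hence τ = 0. By §6, there is a connected sum X of knots ±Y_{k,m} with the same Upsilon function. Put

$$H_\ell=H\ \#\ -T_{n,6n+1}\ \#\ -X .$$

Then H_ℓ is topologically slice, with ε = 0 and Υ ≡ 0.

Proposition 3.1 and (1) give ρ₁(X) ≤ 1. Also ρ₁(T_{n,6n+1}) = 0, because St(𝔞₀) has a unique vertex of least degree. Lemma 7.2, together with (1) and (2), gives

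$$\rho_1(aH_\ell)\ge\ell+1\qquad\text{for all }a\ge1 .$$

Choose ℓ₁, ℓ₂, … inductively so that ℓ_N ≥ 2N and ℓ_N ≥ ρ₁(±H_{ℓ_i}) for all i < N. Set B_N = H_{ℓ_N}. If a_N > 0, then (1) and (2) give

$$\rho_1(a_1B_1\#\cdots\#a_NB_N)\ge\ell_N+1>2N .$$

This completes the proof of Theorem A. ∎
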